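\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dx}{\,{\rm d}x}

\begin{document}

\title[Spatial profiles of two diffusive SIS models]{An Elementary Derivation of the
Spatial Profiles of Two Diffusive SIS Epidemic Models with Slowly Moving Infected
Individuals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peng, Wang, Zhang and Zhou determined the limits of the endemic equilibria of two
one-dimensional SIS models with mass action as the diffusion rate of the infected tends
to zero. We give short, self-contained proofs of their three theorems. For the model with
constant total population, the equilibrium problem is a scalar equation with one unknown
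constant. Testing it against a single arch of the sine function gives an explicit bound on
that constant, and both the concentration at a point and the aggregation on an interval
follow from this bound. No elliptic regularity theory, Harnack inequality or eigenvalue
asymptotics is needed. For the model with recruitment and death, the same test leads to an
obstacle problem. Its solution is unique, so the profiles can simply be written down and
checked.
\end{abstract}
\maketitle

\section{Introduction and existing results}

Restricting the movement of infected people is a standard response to an epidemic, and one
would like to know where the infection survives under such a restriction. In a
reaction-diffusion model, this is a question about positive steady states when one
diffusion rate is small. We consider it for two SIS models with the mass action incidence
of Kermack and McKendrick \cite{KM}.

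Let $S$ and $I$ be the densities of susceptible and infected individuals on $[0,L]$, and
let $d_S,d_I>0$ be their diffusion rates. The first model has a fixed total population
$N$, and its steady states solve
\begin{equation}\label{A}
\begin{cases}
-d_SS''=-\beta(x)SI+\gamma(x)I,&0<x<L,\\
-d_II''=\beta(x)SI-\gamma(x)I,&0<x<L,\\
S'=I'=0,&x=0,L,\\
\int_0^L(S+I)\dx=N.
\end{cases}
\end{equation}
The second model, introduced in \cite{LPW}, includes recruitment and death:
\begin{equation}\label{B}
\begin{cases}
-d_SS''=\Lambda-S-\beta(x)SI+\gamma(x)I,&0<x<L,\\
-d_II''=\beta(x)SI-[\gamma(x)+\eta(x)]I,&0<x<L,\\
S'=I'=0,&x=0,L.
\end{cases}
\end{equation}
The transmission, recovery and death rates $\beta,\gamma,\eta$ are positive and H\"older
continuous on $[0,L]$, and $\Lambda$ is a positive constant. An \emph{endemic equilibrium}
(EE) is a solution with $S,I\in C^2([0,L])$ and $S,I>0$ on $[0,L]$. The \emph{risk
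functions} of the two models are
\[
k=\frac{\gamma}{\beta},\qquad h=\frac{\gamma+\eta}{\beta}.
\]
We write $k_{min},h_{min}$ for their minima, and $\Theta_k,\Theta_h$ for the
\emph{highest-risk sets} on which the minima are attained. For all small $d_I$, an EE of
\eqref{A} exists if $k_{min}<N/L$ \cite{DW,WJL,WZ}, and an EE of \eqref{B} exists if
$h_{min}<\Lambda$ \cite{LPW}. We say that $I\to\mu$ \emph{weakly}, for a Radon measure
$\mu$, if
\[
\int_0^L I\zeta\dx\to\int_{[0,L]}\zeta\,{\rm d}\mu\qquad\text{for all }\zeta\in C([0,L]).
\]

Subsequential limits as $d_I\to0$ were obtained in \cite{WJL} for \eqref{A} and in
\cite{LPW} for \eqref{B}. They were identified by Peng, Wang, Zhang and Zhou \cite{PWZZ},
whose main result on \eqref{A} is Theorem \ref{T1} below. Their proof starts from the
theorem of \cite{WJL}. It then uses the small-diffusion limit of a principal eigenvalue,
$L^1$ elliptic estimates, a Harnack inequality, a contradiction argument with a Dirichlet
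eigenvalue, and interior Schauder estimates.

Castellano and Salako \cite{CS} obtained the limit of $S$, and the concentration of $I$ at
a single highest-risk point, in every dimension. The closest later work is by Peng, Salako
and Wu \cite{PSW1}. For mass action, it contains the following result.

\begin{theo}[{\cite[Theorem 2.1(i), Proposition 2.1]{PSW1}}]\label{T0}
Pose \eqref{A} on a smooth bounded domain $\Omega\subset\mathbb R^n$, with
$k_{min}<N/|\Omega|$. As $d_I\to0$, we have $S\to k_{min}$ uniformly and $I\to0$ locally
uniformly in $\overline\Omega\setminus\Theta_k$. If $\Theta_k$ has interior points, then
$S-k_{min}=O(d_I)$ and $I=O(1)$ uniformly, and $I$ converges weakly in $W^{1,2}(\Omega)$
along a subsequence.
\end{theo}

That paper also derives a logistic equation for the limit on smooth components of
$\Theta_k$. Its proof finds the limit of the constant $d_SS+d_II$ by a contradiction
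argument for a rescaled equation, and its statements do not include the uniform convergence
to a unique profile asserted in Theorem \ref{T1}(ii). The companion paper \cite{PSW2}
treats \eqref{B} in every dimension, along subsequences.

Our purpose is to give a simpler proof of the results of \cite{PWZZ}. Neither Theorem
\ref{T0} nor any other asymptotic result from these papers is used. For \eqref{A}, the
argument rests on one explicit inequality, \eqref{key} below, applied on two different
intervals. A short interval gives the limit of $S$ and the concentration of $I$. The
interval $\Theta_k$ gives a Lipschitz bound for $I$ on the whole habitat.

The individual tools are known. The constancy of $d_SS+d_II$ goes back to \cite{ABLN} and
is used throughout the subject, including in \cite{PWZZ,PSW1}. The test inequality is
Picone's \cite{Pic}; in its Rayleigh quotient form it is used in \cite{PSW2} to bound the
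limit of $S$ in \eqref{B}. The convexity of $I$ away from $\Theta_k$ is used in
\cite{PWZZ}. Our uniqueness arguments are Sturm's comparison and the usual comparison for
obstacle problems \cite{KS}. The simplification comes from the way they are combined.

Section 2 states the theorems and Section 3 proves them. Section 4 discusses some further
consequences. The appendix proves the two classical ODE facts that we need.

\section{Statement of main results}

Throughout, $(S,I)$ is an arbitrary EE for each small $d_I$, and all other data are fixed.

\subsection{Results for model \eqref{A}}
The main theorem is \cite[Theorem 2.1]{PWZZ}. We denote by $\delta_x$ the unit point mass
at $x$.

\begin{theo}\label{T1}
Suppose that $M:=N-Lk_{min}>0$. As $d_I\to0$, the EE of \eqref{A} satisfies
$S\to k_{min}$ uniformly on $[0,L]$ and $I\to0$ locally uniformly in
$[0,L]\setminus\Theta_k$. Moreover:
\begin{enumerate}
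\item[(i)] If $\Theta_k=\{x_0\}$, then $I\to M\delta_{x_0}$ weakly.
\item[(ii)] If $\Theta_k=[\varrho_1,\varrho_2]$ with $0<\varrho_1<\varrho_2<L$, then there
is exactly one pair $(\hat a,\hat I)\in(0,\infty)\times C^2([\varrho_1,\varrho_2])$ with
\begin{equation}\label{log}
\begin{cases}
-\hat I''=\dfrac{\beta(x)}{d_S}(\hat a-\hat I)\hat I,\quad \hat I>0,
&\varrho_1<x<\varrho_2,\\[2mm]
\hat I(\varrho_1)=\hat I(\varrho_2)=0,\quad \int_{\varrho_1}^{\varrho_2}\hat I\dx=M.
\end{cases}
\end{equation}
We have $I\to\hat I$ uniformly on $[\varrho_1,\varrho_2]$ and $I\to0$ uniformly on
$[0,\varrho_1]\cup[\varrho_2,L]$.
\end{enumerate}
\end{theo}

\subsection{Results for model \eqref{B}}
Here we assume, as in \cite{PWZZ}, that
\begin{equation}\label{cond}
h<\Lambda\quad\text{on }[0,L].
\end{equation}
Consider the following problem for a function $w\in W^{1,2}(0,L)$ and a finite nonnegative
Radon measure $\nu$ on $[0,L]$:
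\begin{gather}
w\le h,\qquad \nu(\{w<h\})=0,\label{P1}\\
\int_0^L\big[d_Sw'\zeta'+(w-\Lambda)\zeta\big]\dx=-\int_{[0,L]}\eta\zeta\,{\rm d}\nu
\qquad\text{for all }\zeta\in W^{1,2}(0,L).\label{P2}
\end{gather}

\begin{theo}\label{T2}
Under \eqref{cond}, problem \eqref{P1}--\eqref{P2} has exactly one solution
$(\hat S,\mu)$. As $d_I\to0$, the EE of \eqref{B} satisfies $S\to\hat S$ uniformly on
$[0,L]$ and $I\to\mu$ weakly. Moreover:
\begin{enumerate}
\item[(i)] $\mu(\{\hat S\ne h\})=0$ and $\mu(\{\hat S=h\})>0$.
\item[(ii)] $h_{min}\le\hat S\le h$ on $[0,L]$, $\hat S=h$ on $\Theta_h$, and
$\hat S>h_{min}$ on $(0,L)\setminus\Theta_h$.
\end{enumerate}
\end{theo}

To describe the limit for $h\in C^2([0,L])$, put $\sigma=d_S^{-1/2}$ and
\[
F_1(x)=\sigma\tanh(\sigma x)+\frac{h'(x)}{\Lambda-h(x)},\qquad
F_2(x)=\sigma\tanh(\sigma(x-L))+\frac{h'(x)}{\Lambda-h(x)}.
\]

\begin{theo}\label{T3}
Assume \eqref{cond} and $h\in C^2([0,L])$. In each case listed below,
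\begin{equation}\label{Shat}
\hat S(x)=
\begin{cases}
\Lambda-(\Lambda-h(\tau_1))\dfrac{\cosh(\sigma x)}{\cosh(\sigma\tau_1)},&0\le x<\tau_1,\\[2mm]
h(x),&\tau_1\le x\le\tau_2,\\[1mm]
\Lambda-(\Lambda-h(\tau_2))\dfrac{\cosh(\sigma(x-L))}{\cosh(\sigma(\tau_2-L))},&\tau_2<x\le L,
\end{cases}
\end{equation}
with $\hat S<h$ outside $[\tau_1,\tau_2]$, and
\begin{equation}\label{mu}
\eta\mu=(\Lambda-h+d_Sh'')\mathbf 1_{(\tau_1,\tau_2)}\dx
+d_S\hat S'(0)\delta_0-d_S\hat S'(L)\delta_L .
\end{equation}
\begin{enumerate}
\item[(i)] If $-d_Sh''\le\Lambda-h$ and $h'(0)\ge0\ge h'(L)$, then
$[\tau_1,\tau_2]=[0,L]$.
\item[(ii)] Suppose that $h'$ is non-decreasing on $[0,L]$.
\begin{enumerate}
\item[(a)] If $\Theta_h$ is a point or an interval contained in $(0,L)$, then $\tau_i$ is
the unique zero of $F_i$, and $0<\tau_1<\min\Theta_h\le\max\Theta_h<\tau_2<L$.
\item[(b)] If $\Theta_h=\{L\}$, then $\tau_2=L$. When $F_1(L)>0$, $\tau_1\in(0,L)$ is the
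unique zero of $F_1$. When $F_1(L)\le0$, we have $\tau_1=L$ and
$\mu=\eta(L)^{-1}\big(\Lambda L-\int_0^L\hat S\dx\big)\delta_L$.
\item[(c)] If $\Theta_h=\{0\}$, then $\tau_1=0$. When $F_2(0)<0$, $\tau_2\in(0,L)$ is the
unique zero of $F_2$. When $F_2(0)\ge0$, we have $\tau_2=0$ and
$\mu=\eta(0)^{-1}\big(\Lambda L-\int_0^L\hat S\dx\big)\delta_0$.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{re}
Theorems \ref{T2} and \ref{T3} contain \cite[Theorems 2.2 and 2.3]{PWZZ}. The first and
last lines of \eqref{Shat} are the unique solutions of the linear boundary value problems
stated there, and the equations for $\tau_1,\tau_2$ given there are $F_i(\tau_i)=0$. Part
(iii) of \cite[Theorem 2.3]{PWZZ} falls under (ii)(a), because $h'=0$ on an interval
$\Theta_h$.
\end{re}

\section{Proof of main results: Theorems \ref{T1}, \ref{T2} and \ref{T3}}

We write $d=d_I$. Integrals without limits are over $[0,L]$, and $C$ denotes a constant
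that depends only on the fixed data. For an interval $J=[x_1,x_1+\ell]$, let
\[
\varphi_J(x)=\sqrt{2/\ell}\,\sin\frac{\pi(x-x_1)}{\ell},
\qquad\text{so that}\qquad \int_J\varphi_J^2=1,\quad \varphi_J^2\le\frac2\ell .
\]

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}
\emph{Step 1. A scalar equation.}
By \eqref{A}, the function $d_SS+dI$ has zero second derivative and zero derivative at
$0$, so it is constant. Hence there is a number $a=a(d)$ such that
\begin{equation}\label{S}
S=k_{min}+\frac{d}{d_S}(a-I).
\end{equation}
Put $b=\beta/d_S$ and $q=\beta(k-k_{min})$. Then $q\ge0$, and $q$ vanishes exactly on
$\Theta_k$. The equation for $I$ becomes
\begin{equation}\label{I}
-I''=\Big[b(a-I)-\frac qd\Big]I,\qquad I'(0)=I'(L)=0 .
\end{equation}
At a maximum point of $I$, even an endpoint, we have $I'=0$ and therefore $I''\le0$. So
\eqref{I} gives
\begin{equation}\label{max}
0<I\le a\quad\text{on }[0,L].
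\end{equation}

\emph{Step 2. The bound on $a$.}
Apply Lemma \ref{L1} to \eqref{I} on any interval $J\subset[0,L]$ of length $\ell$. Since
$\int I\le N$, we get
\begin{equation}\label{key}
a\min b\ \le\ \frac{\pi^2}{\ell^2}+\int_J\Big(bI+\frac qd\Big)\varphi_J^2
\ \le\ \frac{\pi^2}{\ell^2}+\frac{2N\max b}{\ell}+\frac1d\max_Jq .
\end{equation}
Choose $J$ of length $d^{1/4}$ containing a point of $\Theta_k$. Then $\max_Jq\to0$, so
$da\to0$. By \eqref{S} and \eqref{max}, $0\le S-k_{min}\le da/d_S$. Thus $S\to k_{min}$
uniformly. The mass constraint and the integral of \eqref{I} now give
\begin{equation}\label{mass}
\int I\to M,\qquad \int qI=d\int b(a-I)I\le Cda\to0 .
\end{equation}

\emph{Step 3. Concentration on $\Theta_k$.}
Let $K\subset[0,L]\setminus\Theta_k$ be compact. Extend $I,b,q$ by even reflection across
$0$ and $L$; then $I$ is still a $C^2$ solution of the equation in \eqref{I}. Fix
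$r\in(0,L)$ and $c>0$ with $q\ge c$ on $[x-r,x+r]$ for all $x\in K$. For small $d$ we have
$da\max b<c$, so $I$ is convex on these intervals by \eqref{I}. Hence
\[
I(x)\le\frac1{2r}\int_{x-r}^{x+r}I\le\frac1{rc}\int qI\to0
\quad\text{uniformly for }x\in K.
\]
If $\Theta_k=\{x_0\}$, then for $\zeta\in C([0,L])$ and $\epsilon>0$ there is $C_\epsilon$
with $|\zeta-\zeta(x_0)|\le\epsilon+C_\epsilon q$ on $[0,L]$. So \eqref{mass} yields
$\int I\zeta\to M\zeta(x_0)$, which is (i).

\emph{Step 4. The interval case.}
Let $\Theta_k=[\varrho_1,\varrho_2]$ and take $J=\Theta_k$ in \eqref{key}. The last term
vanishes, so $a\le C$. By \eqref{I} and \eqref{max}, $I\le C$ and $I''\ge-C$ on $[0,L]$.
Integrating the latter from each endpoint gives $|I'|\le CL$. By the Arzel\`a--Ascoli
theorem, every sequence $d\to0$ has a subsequence along which $a\to\hat a$ and
$I\to\hat I$ uniformly on $[0,L]$.

By Step 3 and continuity, $\hat I=0$ on $[0,\varrho_1]\cup[\varrho_2,L]$. Also
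$0\le\hat I\le\hat a$ and $\int\hat I=M>0$, so $\hat a>0$. On $\Theta_k$, the function
$I''=-b(a-I)I$ converges uniformly. Hence $I\to\hat I$ in $C^2(\Theta_k)$, and
$-\hat I''=b(\hat a-\hat I)\hat I$ there. A zero of $\hat I$ in $(\varrho_1,\varrho_2)$
would be a double zero, and uniqueness for the initial value problem would force
$\hat I\equiv0$. Thus $(\hat a,\hat I)$ solves \eqref{log}. By Lemma \ref{L2} it is the
only solution, so the whole family converges. This proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}
\emph{Step 1. Passing to the limit.}
Integrating the sum of the equations in \eqref{B}, and then the second equation alone, we
obtain
\begin{equation}\label{int}
\int(S+\eta I)=\Lambda L,\qquad \int\beta(S-h)I=0 .
\end{equation}
So $S$, $I$ and $SI$ are bounded in $L^1$, and by the first equation so is $S''$. Since
$S'(0)=0$, it follows that $|S'|\le C$, and then $S\le C$. Thus every sequence $d\to0$ has
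a subsequence along which $S\to\hat S$ uniformly and weakly in $W^{1,2}(0,L)$, and
$I\to\mu\ge0$ weakly.

Lemma \ref{L1}, applied to the second equation, gives
$\int_J\beta(S-h)\varphi_J^2\le d\pi^2/\ell^2$. Hence
$\int_J\beta(\hat S-h)\varphi_J^2\le0$ for every $J$, and so $\hat S\le h$. By
\eqref{int}, $\int\beta(\hat S-h)\,{\rm d}\mu=0$. Therefore $(\hat S,\mu)$ satisfies
\eqref{P1}. Now write the first equation as
\[
-d_SS''+S-\Lambda=-\eta I-\beta(S-h)I .
\]
The last term tends weakly to $-\beta(\hat S-h)\mu=0$. Multiplying by $\zeta$, integrating
by parts and letting $d\to0$ gives \eqref{P2}.

\emph{Step 2. Comparison.}
Call $v\in W^{1,2}(0,L)$ a \emph{subsolution} if $v\le h$ and
$\int[d_Sv'\zeta'+(v-\Lambda)\zeta]\le0$ for all nonnegative $\zeta\in W^{1,2}(0,L)$. Let
$v$ be a subsolution and let $(w,\nu)$ solve \eqref{P1}--\eqref{P2}. The function
$\zeta=(v-w)^+$ vanishes on $\{w=h\}$, so the right side of \eqref{P2} is zero for this
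$\zeta$. Subtraction gives $\int[d_S(\zeta')^2+\zeta^2]\le0$, that is, $v\le w$.

The first component of any solution is itself a subsolution. So $w$ is unique, and then
\eqref{P2} determines $\nu$. In particular, the whole family $(S,I)$ converges.

\emph{Step 3. Properties of the limit.}
Taking $\zeta=1$ in \eqref{P2} gives
\begin{equation}\label{total}
\int\eta\,{\rm d}\mu=\int(\Lambda-\hat S)>0,
\end{equation}
which together with \eqref{P1} proves (i). The constant $h_{min}$ is a subsolution, so
$h_{min}\le\hat S\le h$, and hence $\hat S=h$ on $\Theta_h$. Suppose that
$\hat S(x)=h_{min}$ at some $x\in(0,L)\setminus\Theta_h$. Then $\hat S<h$ near $x$, so
$d_S\hat S''=\hat S-\Lambda<0$ near $x$. This is impossible at an interior minimum, and
(ii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}
If $w\in C^1([0,L])$ is piecewise $C^2$, integration by parts shows that \eqref{P2} holds
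with
\begin{equation}\label{nu}
\eta\nu=(\Lambda-w+d_Sw'')\dx+d_Sw'(0)\delta_0-d_Sw'(L)\delta_L .
\end{equation}
By Theorem \ref{T2}, $(w,\nu)=(\hat S,\mu)$ as soon as $\nu\ge0$ and \eqref{P1} holds.
For (i), take $w=h$.

For (ii), the reflection $x\mapsto L-x$ reduces (c) to (b). Both $F_i$ are strictly
increasing, since
\[
\Big(\frac{h'}{\Lambda-h}\Big)'=\frac{h''}{\Lambda-h}+\frac{(h')^2}{(\Lambda-h)^2}\ge0 .
\]
By convexity, $h'<0$ to the left of $\Theta_h$ and $h'>0$ to its right. In case (a), this
gives $F_1(0)<0<F_1(\min\Theta_h)$ and $F_2(\max\Theta_h)<0<F_2(L)$. In case (b), it gives
$F_1(0)<0$. So the numbers $\tau_1,\tau_2$ in the statement are well defined, with $F_1<0$
on $[0,\tau_1)$ and $F_2>0$ on $(\tau_2,L]$.

Let $w$ be the right side of \eqref{Shat}. The identities
\[
\Big(\log\frac{\Lambda-h}{\cosh(\sigma x)}\Big)'=-F_1,\qquad
\Big(\log\frac{\Lambda-h}{\cosh(\sigma(x-L))}\Big)'=-F_2
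\]
show that $w<h$ outside $[\tau_1,\tau_2]$. When $\tau_i\in(0,L)$, the equation
$F_i(\tau_i)=0$ says that the one-sided derivatives of $w$ agree at $\tau_i$. Hence
$w\in C^1([0,L])$.

The density in \eqref{nu} is zero outside $[\tau_1,\tau_2]$ and equals
$\Lambda-h+d_Sh''>0$ on $(\tau_1,\tau_2)$. In case (a), $w'(0)=w'(L)=0$. In case (b),
$w'(0)=0$, $w(L)=h(L)$ and $w'(L)\le0$: indeed, $w'(L)=h'(L)\le0$ if $\tau_1<L$, and $w$
is decreasing if $\tau_1=L$. Thus $\nu\ge0$ and \eqref{P1} holds, which proves
\eqref{Shat} and \eqref{mu}. If $\tau_1=L$, then $\mu$ is a point mass at $L$, and
\eqref{total} gives its size.
\end{proof}

\section{Discussions}

\subsection{Profile of EE of model \eqref{A} as $d_I\to0$}
Inequality \eqref{key} also gives a rate. If $\beta$ and $\gamma$ have H\"older exponent
$\alpha$, the choice $\ell=d^{1/(2+\alpha)}$ in Step 2 yields
$0\le S-k_{min}\le Cd^{\alpha/(2+\alpha)}$.

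When $\Theta_k$ consists of several intervals, the simulations reported in
\cite[Remark 2.1(ii)]{PWZZ} suggest that all of them carry infection in the limit. This is
not true in general. Let $\beta$, and hence $b$, be constant, and let $\Theta_k$ contain an
interval of length $\ell_1$. By \eqref{key},
\[
ba\le A:=\frac{\pi^2}{\ell_1^2}+\frac{2Nb}{\ell_1},
\]
so the compactness argument in Step 4 applies. Let $(\hat a,\hat I)$ be a subsequential
limit, and let $J\subset(0,L)$ be a component of $\Theta_k$ of length $\ell>0$. As in Step
4, $\hat I$ vanishes at the ends of $J$ and is either positive or identically zero inside.
If it is positive, multiplying its equation by $\varphi_J$ gives
\[
\frac{\pi^2}{\ell^2}\int_J\hat I\varphi_J=\int_Jb(\hat a-\hat I)\hat I\varphi_J
<b\hat a\int_J\hat I\varphi_J .
\]
If it is zero, the first inequality in \eqref{key} gives $b\hat a\le\pi^2/\ell^2$ in the
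limit. So $J$ is occupied exactly when $b\hat a>\pi^2/\ell^2$. In particular, $I\to0$
uniformly on $J$ whenever $\ell\le\pi/\sqrt A$.

\subsection{Profile of EE of model \eqref{B} as $d_I\to0$}
The proof of Theorem \ref{T2} shows that $\hat S$ is the largest subsolution. It therefore
depends on $\beta,\gamma,\eta$ only through $h$, and it is non-decreasing in $h$. Formula
\eqref{mu} also gives the sizes of the boundary point masses that were anticipated in
\cite{PWZZ} in the setting of Theorem \ref{T3}(i). They are $d_Sh'(0)/\eta(0)$ at $0$ and
$-d_Sh'(L)/\eta(L)$ at $L$.

\section{Appendix}

The first lemma is a special case of Picone's inequality \cite{Pic}.

\begin{lem}\label{L1}
Let $J$ be a compact interval of length $\ell>0$. If $u\in C^2(J)$ is positive and
$-u''=Vu$ on $J$, then $\int_JV\varphi_J^2\le\pi^2/\ell^2$.
\end{lem}

\begin{proof}
With $z=u'/u$ we have $V=-z'-z^2$. Since $\varphi=\varphi_J$ vanishes at the ends of $J$,
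\[
\int_JV\varphi^2=\int_J(2\varphi\varphi'z-\varphi^2z^2)\le\int_J(\varphi')^2
=\frac{\pi^2}{\ell^2}.\qedhere
\]
\end{proof}

The second is the Sturm comparison argument for the logistic equation.

\begin{lem}\label{L2}
Problem \eqref{log} has at most one solution $(\hat a,\hat I)$.
\end{lem}

\begin{proof}
Let $(a_1,u_1)$ and $(a_2,u_2)$ be solutions with $a_1\le a_2$, and put
$W=u_1'u_2-u_1u_2'$. Suppose that $(x_1,x_2)$ is a component of the set $\{u_1>u_2\}$. At
its ends, $u_1=u_2$ and $W=u_1(u_1-u_2)'$, so $W(x_1)\ge0\ge W(x_2)$. But
\[
W'=\frac{\beta}{d_S}u_1u_2\,(a_2-a_1+u_1-u_2)>0\quad\text{on }(x_1,x_2),
\]
a contradiction. Hence $u_1\le u_2$. The two functions have the same integral, so
$u_1=u_2$, and the equation then gives $a_1=a_2$.
\end{proof}

\end{document}
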